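# The skew stochastic heat equation by Duhamel's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounebache and Zambotti proved that the Markov process of an explicit Dirichlet form solves the skew stochastic heat equation. We give a short elementary proof. A 2×2 Gaussian determinant shows that the Duhamel series around the linear equation is bounded in terms of the $L^1$ norm of the drift alone. This replaces both the stochastic calculus of Dirichlet forms and stochastic sewing. The proof works for every initial condition in $L^2(0,1)$ and gives the strong Feller property. The two approximation theorems of Bounebache and Zambotti follow without Mosco convergence.

## 1. Results and background

Let $H=L^2(0,1)$, with norm $\|\cdot\|$, and let $\mu$ be the law of the Brownian bridge. Let $f:\mathbb R\to\mathbb R$ have bounded variation, and write $f(da)$ for its derivative. The skew stochastic heat equation is
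$$
\partial_tu=\tfrac12\partial_\theta^2u-\tfrac12\int_{\mathbb R}f(da)\,\partial_\theta\ell^a_{t,\theta}+\dot W,\qquad u_t(0)=u_t(1)=0. \tag{1}
$$
A *weak solution* started at $x\in H$ is an adapted process $u$, with a Brownian sheet $W$ for the same filtration, such that:

1. Almost surely $u$ is continuous on $(0,\infty)\times[0,1]$, and $\mathbb E\|u_t-x\|^2\to0$ as $t\downarrow0$.
2. Almost surely, for a.e. $t$, the path $u_t$ has local times: $\int_0^\theta g(u_t(r))\,dr=\int g(a)\ell^a_{t,\theta}\,da$ for all $\theta$ and all bounded Borel $g$.
3. For each $h\in C_c^2(0,1)$, almost surely, for all $t\ge0$,
$$
\langle u_t-x,h\rangle=\frac12\int_0^t\Big(\langle u_s,h''\rangle+\int f(da)\int_0^1h'(\theta)\ell^a_{s,\theta}\,d\theta\Big)ds+\int_0^t\!\!\int_0^1h\,dW. \tag{2}
$$

This is [BZ, Definition 1.1], except that there the equation is required only between positive times.

Put $F(x)=\int_0^1f(x(\theta))\,d\theta$. Let $\nu=\rho\mu$ be the probability measure with $\rho\propto e^{-F}$, and set
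$$
\mathcal E^f(\varphi,\psi)=\frac12\int\langle\nabla\varphi,\nabla\psi\rangle\,d\nu .
$$
The form is first defined on the span $\mathrm{Exp}$ of $\cos\langle h,\cdot\rangle$ and $\sin\langle h,\cdot\rangle$, $h\in H^2\cap H_0^1$. For $f=0$ it is closable, and its closure has as domain the Gaussian Sobolev space $V=W^{1,2}(\mu)$. The same then holds for any bounded $f$, since $\rho$ and $1/\rho$ are bounded. Let $T_t$ be the semigroup of the closed form.

**Theorem 1.** *The form $\mathcal E^f$ is quasi-regular. There is a diffusion $(\mathbb P_x)_{x\in H}$ on $H$, with transition semigroup $P_t$, such that:*

**(a)** *For $t>0$ and bounded Borel $\varphi$, we have $P_t\varphi=T_t\varphi$ a.e., and*
$$|P_t\varphi(x)-P_t\varphi(y)|\le C(t\wedge1)^{-11/12}\|\varphi\|_\infty\|x-y\|,$$
*where $C$ depends only on the total variation of $f$. In particular, the diffusion is properly associated with $\mathcal E^f$.*

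**(b)** *$P_t(x,\cdot)\ll\nu$ for all $t>0$ and $x\in H$. Hence the resolvent kernels are also absolutely continuous.*

**(c)** *For every $x\in H$, $\mathbb P_x$ is the law of a weak solution of (1) started at $x$.*

A properly associated process is unique up to an exceptional set of starting points [MR, IV.6]. So Theorem 1 contains the main theorem of [BZ] (Proposition 3.1) and its absolute continuity statement (Proposition 2.5). The approximation results of [BZ] are Theorem 2 in Section 5.

### Previous proofs

Bounebache and Zambotti obtain the process from the theory of quasi-regular forms. They prove absolute continuity by a Hermite expansion, a min–max comparison of eigenvalues and quasi-continuity. They identify the equation through an integration by parts formula, the Fukushima decomposition and the Revuz correspondence. This gives a solution for $x$ outside a set of zero capacity, and they describe the strong Feller property as out of reach. Their approximation results use Mosco convergence on varying Hilbert spaces, a method extended by Grothaus and Wittmann [GW].

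The other known route is stochastic sewing. Athreya, Butkovsky, Lê and Mytnik [ABLM1, ABLM2] prove strong existence and uniqueness for a class of distributional drifts that includes measures. Butkovsky and Mytnik [BM] prove weak uniqueness for rougher drifts. The papers [ABLM1, ABLM2] take bounded initial data, define solutions by regularization and do not treat Dirichlet boundary conditions.

As reported in [LLZ], Butkovsky, Mattingly and Zambotti [BMZ] use sewing to prove uniqueness in law and ergodicity in the Dirichlet case. Building on this, Labbé, Le Guerch and Zambotti [LLZ] identify the reversible measure for the drift $\kappa\delta_0$. A problem from [BMZ] is Problem 5 of [FP], which reports a second solution by another method. I have not seen [BMZ] or that solution, and I claim no priority for the strong Feller property.

### What is new

The contribution is the proof. Measure the drift $b(u)$ in $H^{-1/3}$. Along the linear equation it has size $t^{-1/4}\|b\|_{L^1}$. Differentiating the linear semigroup in an $H^{-1/3}$ direction costs $t^{-2/3}$. Since $\frac14+\frac23<1$, the Duhamel series converges.

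The resulting estimate, Lemma 3, gives the transition kernel, absolute continuity, tightness and the identification of the drift. We need no eigenvalue comparison, integration by parts formula with local times, Fukushima decomposition, Revuz measures, exceptional sets or sewing lemma. No result of the papers above is used. We do not address uniqueness of solutions, which is not part of the theorem in [BZ].

### Notation and classical inputs

Let $e_k=\sqrt2\sin(k\pi\,\cdot)$, $\lambda_k=\pi^2k^2$ and $x_k=\langle x,e_k\rangle$. Put
$$
\|x\|_\gamma^2=\sum_k\lambda_k^\gamma x_k^2,\qquad \|x\|_-=\|x\|_{-1/3}\le\|x\|,\qquad S_te_k=e^{-\lambda_kt/2}e_k .
$$
Besides standard probability, Theorem 1 uses three classical facts.

**(I1) The linear equation** [DZ1]. For $f=0$ the solution is $S_tx+Z_t$, where $Z_t=\int_0^tS_{t-s}\,dW_s$ is jointly continuous. The coordinates $Z_{t,k}$ are independent centred Gaussian variables with variances $q_k=(1-e^{-\lambda_kt})/\lambda_k$. The semigroup $R_t\varphi(x)=\mathbb E\varphi(S_tx+Z_t)$ preserves $\mu$.

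**(I2) Smooth gradient drifts** [DZ1, §8.6], [DZ2, Ch. 12]. If $f\in C_b^\infty$ and $b=-f'/2$, then
$$
u_t=S_tx+Z_t+\int_0^tS_{t-s}\,b(u_s)\,ds \tag{3}
$$
has a unique solution. It is Markov, and its transition semigroup agrees a.e. with the semigroup of $\mathcal E^f$.

**(I3) Local times** [RY, Ch. VI]. There is a Borel set $\mathcal L\subset H$ with $\mu(\mathcal L)=1$ whose elements are continuous paths with local times $\ell^a_\theta$ jointly continuous in $(a,\theta)$.

## 2. The uniform estimate

For Borel $\varphi:H\to\mathbb R$ define the seminorm
$$
[\varphi]=\sup_{0<t\le1,\ x\in H}t^{1/4}\big(R_t(\varphi^2)(x)\big)^{1/2}.
$$
Since $R_1$ preserves $\mu$, we have $\|\varphi\|_{L^2(\mu)}\le[\varphi]\le\|\varphi\|_\infty$.

**Lemma 1.** *For bounded Borel $\varphi$, $h\in H$ and $0<t\le1$,*
$$
|R_t\varphi|\le t^{-1/4}[\varphi],\qquad |\partial_hR_t\varphi|\le t^{-11/12}[\varphi]\,\|h\|_- .
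$$

*Proof.* The first bound is Cauchy–Schwarz. For the second, the Cameron–Martin formula gives
$$
\partial_hR_t\varphi(x)=\mathbb E\big[\varphi(S_tx+Z_t)\,N\big],\qquad N=\sum_ke^{-\lambda_kt/2}h_kZ_{t,k}/q_k . \tag{4}
$$
Since $e^z-1\ge z+z^2/2\ge z^{4/3}$ for $z\ge0$,
$$
\mathbb EN^2=\sum_k\frac{\lambda_kh_k^2}{e^{\lambda_kt}-1}\le t^{-4/3}\|h\|_-^2 .
$$
Apply Cauchy–Schwarz to (4). ∎

**Lemma 2.** *For bounded continuous $b:\mathbb R\to\mathbb R$, let $\Phi_b(x)=\|b\circ x\|_-$. Then $[\Phi_b]\le C_0\|b\|_{L^1(\mathbb R)}$, with $C_0$ an absolute constant.*

*Proof.* The Dirichlet heat kernel lies between $0$ and the heat kernel of $\mathbb R$. Hence, for $g\in H$,
$$
\|g\|_-^2=\frac1{\Gamma(1/3)}\int_0^\infty s^{-2/3}\langle g,S_{2s}g\rangle\,ds\le C\iint_{\theta<\theta'}\frac{|g(\theta)g(\theta')|}{(\theta'-\theta)^{1/3}}\,d\theta\,d\theta' . \tag{5}
$$

Fix $0<t\le1$ and $0<\theta<\theta'<1$. Put $m=t^{-1/2}\ge1$ and $(d_1,d_2,d_3)=(\theta,\theta'-\theta,1-\theta')$. Let $\Sigma$ be the covariance matrix of $(Z_t(\theta),Z_t(\theta'))$.

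From $e^z\ge1+z$ we get $q_k\ge(\lambda_k+m^2)^{-1}$. So $\Sigma$ dominates, as a quadratic form, the corresponding 2×2 matrix of the Green function of $m^2-\partial^2$,
$$
\sum_k\frac{e_k(r)e_k(r')}{\lambda_k+m^2}=\frac{\sinh(mr)\sinh(m(1-r'))}{m\sinh m},\qquad r\le r'.
$$
Taking determinants and using the addition formula for $\sinh$,
$$
\det\Sigma\ge\frac{\prod_i\sinh(md_i)}{m^2\sinh m}=\frac t4\,\frac{\prod_i(1-e^{-2md_i})}{1-e^{-2m}}\ge c\,t\,d_1d_2d_3 .
$$

A Gaussian vector with covariance $\Sigma$ has density at most $(\det\Sigma)^{-1/2}$, whatever its mean. By (5),
$$
R_t(\Phi_b^2)(x)\le Ct^{-1/2}\|b\|_{L^1}^2\iint_{\theta<\theta'}d_1^{-1/2}d_2^{-5/6}d_3^{-1/2}\,d\theta\,d\theta' .
$$
This Dirichlet integral is finite, since all three exponents exceed $-1$. ∎

**Lemma 3.** *Let $b\in C_b^\infty$ with $\|b\|_{L^1}\le M$, and let $P^b_t$ be the transition semigroup of (3). For all bounded Borel $\varphi$ and $t>0$,*
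$$
|P^b_t\varphi(x)|\le C_M(t\wedge1)^{-1/4}[\varphi],\qquad
|P^b_t\varphi(x)-P^b_t\varphi(y)|\le C_M(t\wedge1)^{-11/12}[\varphi]\,\|x-y\| .
$$

*Proof.* It suffices to treat $t\le1$. For $t>1$, write $P^b_t=P^b_{1/2}P^b_{t-1}P^b_{1/2}$ and use $[\,\cdot\,]\le\|\cdot\|_\infty$.

Define $K_t\varphi(x)=\partial_hR_t\varphi(x)$ with $h=b\circ x$. Duhamel's formula reads
$$
P^b_t\varphi=R_t\varphi+\int_0^tP^b_sK_{t-s}\varphi\,ds,\qquad\text{in short}\quad P^b=R+P^b*K. \tag{6}
$$
If $\varphi$ is a trigonometric polynomial in finitely many coordinates $x_k$, this is the finite-dimensional Itô formula for $s\mapsto R_{t-s}\varphi(u_s)$. By (4), both sides of (6) are stable under bounded pointwise limits. So (6) holds for all bounded Borel $\varphi$ by the monotone class theorem.

Lemma 1 gives $|K_t\varphi|\le t^{-11/12}[\varphi]\,\Phi_b$. With Lemma 2, this yields
$$
[K_t\varphi]\le C_0M\,t^{-11/12}[\varphi],\qquad \|K_t\varphi\|_\infty\le\|b\|_\infty\,t^{-11/12}\|\varphi\|_\infty .
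$$
The $j$-fold convolution of $ct^{-11/12}$ with itself is $(c\,\Gamma(\frac1{12}))^j\,t^{j/12-1}/\Gamma(\frac j{12})$.

Now iterate (6). The supremum bound shows that the remainder $P^b*K^{*j}$ tends to zero. Thus $P^b=R+R*J$ with $J=\sum_{j\ge1}K^{*j}$. The seminorm bound gives
$$[J_t\varphi]\le C_M\,t^{-11/12}[\varphi].$$
Apply Lemma 1 to $R_t\varphi$ and to $R_sJ_{t-s}\varphi$. Both claims follow, because
$$\int_0^ts^{-\alpha}(t-s)^{-11/12}ds\le Ct^{-\alpha}\qquad\text{for }\alpha\in\{\tfrac14,\tfrac{11}{12}\},\ t\le1. \qquad ∎$$

## 3. Convergence of the $L^2$ semigroups

Let $\nu_n=\rho_n\mu$ be probability measures with $0<c\le\rho_n\le1/c$ and $\rho_n\to\rho$ a.e. Let $V_n\subset V$ be closed subspaces such that every element of $V$ is a limit of elements $v_n\in V_n$. Theorem 1 needs only $V_n=V$.

Let $T^n_t$ be the semigroup of the form $\frac12\int\|\nabla v\|^2d\nu_n$ with domain $V_n$. For $t>0$, extend it by zero on the orthogonal complement of $V_n$ in $L^2(\nu_n)$.

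**Lemma 4.** *If $g_n\to g$ in $L^2(\mu)$ and $t>0$, then $T_t^ng_n\to T_tg$ in $L^2(\mu)$.*

*Proof.* Put $a_n(v,v')=\int(vv'+\frac12\langle\nabla v,\nabla v'\rangle)\,d\nu_n$. The resolvent $G_ng\in V_n$ is defined by $a_n(G_ng,v')=\int gv'\,d\nu_n$ for all $v'\in V_n$. Define $G$ in the same way from $\nu$ and $V$.

Let $v=Gg$, choose $v_n\in V_n$ tending to $v$, and put $\delta_n=G_ng-v_n$. Subtracting the two defining equations gives
$$
a_n(\delta_n,\delta_n)=a_n(v-v_n,\delta_n)+\int\Big((g-v)\delta_n-\tfrac12\langle\nabla v,\nabla\delta_n\rangle\Big)(\rho_n-\rho)\,d\mu .
$$
By Cauchy–Schwarz and dominated convergence, the right side is $o(1)\|\delta_n\|_V$. Hence $\delta_n\to0$, and $G_n\to G$ strongly.

Each $G_n$ is self-adjoint on $L^2(\nu_n)$ with spectrum in $[0,1]$. Also $T^n_t=\chi(G_n)$ and $T_t=\chi(G)$, where $\chi(z)=e^{t(1-1/z)}$ and $\chi(0)=0$. Approximate $\chi$ uniformly on $[0,1]$ by polynomials. The lemma follows because the $L^2(\nu_n)$ norms are uniformly equivalent. ∎

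## 4. Proof of Theorem 1

Let $f_n\in C_b^\infty$ be standard mollifications of $f$, and put $b_n=-f_n'/2$. Then $\|b_n\|_{L^1}$ is at most half the total variation of $f$. So Lemmas 2 and 3 apply to $P^n_t:=P^{b_n}_t$ uniformly in $n$.

The $f_n$ converge boundedly and a.e. to $f$. By (I3), their Gibbs densities $\rho_n$ converge a.e. to $\rho$, so Lemma 4 applies with $V_n=V$.

Balls of $H$ have positive $\mu$-measure, and every $L$-Lipschitz function $\psi$ satisfies
$$
|\psi(x)|\le Lr+\frac{\|\psi\|_{L^1(\mu)}}{\mu(B(x,r))},\qquad r>0. \tag{7}
$$
Thus an equi-Lipschitz sequence that converges in $L^1(\mu)$ converges everywhere, uniformly on compact sets.

### Step 1. The transition kernel

Let $\varphi$ be bounded Borel and $t>0$. The functions $P^n_t\varphi$ are equi-Lipschitz by Lemma 3. They converge in $L^2(\mu)$ to $T_t\varphi$ by (I2) and Lemma 4. So they converge, uniformly on compact sets, to a version $P_t\varphi$ of $T_t\varphi$ that satisfies the bound in (a).

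The operator $P_t$ is linear and positive, and $P_t1=1$. If $\varphi_j\downarrow0$, then $P_t\varphi_j\to0$ everywhere by (7). Hence $P_t$ is a probability kernel.

Continuous functions that agree $\mu$-a.e. agree everywhere. This gives $P_tP_s=P_{t+s}$. It also gives $P_t1_D\equiv0$ whenever $\nu(D)=0$, which is (b).

### Step 2. The process

Fix $x\in H$ and a time horizon $\tau$. Write the solution of (3) with drift $b_n$ as $u^n_t=S_tx+Z_t+w_t^n$, and put
$$A^n_t=\int_0^t\Phi_{b_n}(u^n_r)\,dr .$$
By Lemmas 2 and 3, $\mathbb E[\Phi_{b_n}(u^n_r)\mid\mathcal F_s]\le C(r-s)^{-1/4}$ for $s<r\le\tau$. Conditioning successively, with $r_0=s$, gives for every integer $p\ge1$
$$
\mathbb E(A^n_t-A^n_s)^p\le p!\,C^p\int_{s<r_1<\dots<r_p<t}\prod_{i=1}^p(r_i-r_{i-1})^{-1/4}\,dr\le C_p(t-s)^{3p/4}.
$$
By Kolmogorov's criterion, $A^n_t-A^n_s\le\Xi_n(t-s)^{2/3}$ on $[0,\tau]$, with $\sup_n\mathbb E\,\Xi_n^2<\infty$.

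We have $\|S_rh\|_{2/3}\le r^{-1/2}\|h\|_-$. Splitting $[0,t]$ at the points $t-2^{-j}t$ gives
$$
\|w^n_t\|_{2/3}\le\int_0^t(t-r)^{-1/2}\,dA^n_r\le\Xi_n\sum_{j\ge1}(2^{-j}t)^{1/6}=C\,\Xi_nt^{1/6}. \tag{8}
$$
The equation $\partial_tw^n=\frac12\partial_\theta^2w^n+b_n(u^n)$ then gives $\|w^n_t-w^n_s\|_{-4/3}\le C\,\Xi_n|t-s|^{2/3}$.

Closed balls of $\|\cdot\|_{2/3}$ are compact in $C[0,1]$, because $\sum\lambda_k^{-2/3}<\infty$. On such a ball, the supremum norm and the weaker norm $\|\cdot\|_{-4/3}$ therefore define the same uniform structure. By Arzelà–Ascoli, and since $\tau$ is arbitrary, $(w^n)$ is tight in $C([0,\infty)\times[0,1])$.

Pass to a subsequence along which $(w^n,Z,W)$ converges in law, and call the limit $(w,Z,W)$. The pair $(Z,W)$ keeps its law. Independence is preserved by weak limits, so $W$ is a Brownian sheet for the completed filtration of the triple.

Set $u_t=S_tx+Z_t+w_t$. This process is continuous in $H$ on $[0,\infty)$. For $t>0$ it is jointly continuous and vanishes at $\theta=0,1$. By (8), $\mathbb E\|w_t\|^2\le Ct^{1/3}$ for $t\le1$. So condition 1 holds.

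Let $\varphi$ be bounded and continuous on $H$, and let $\Psi$ be a bounded continuous function of the triple up to time $s$. Then
$$\mathbb E[\Psi\,\varphi(u^n_{s+t})]=\mathbb E[\Psi\,P^n_t\varphi(u^n_s)].$$
This identity passes to the limit, since $P_t^n\varphi\to P_t\varphi$ boundedly and uniformly on compact sets. So $u$ is Markov with semigroup $P_t$. Call its law $\mathbb P_x$.

Continuous paths and the Feller property give the strong Markov property. Since $P_t\varphi$ is a continuous version of $T_t\varphi$ for all bounded Borel $\varphi$, the diffusion is properly associated with $\mathcal E^f$. This completes (a).

### Step 3. The equation

By (b), $u_s\in\mathcal L$ almost surely for each $s>0$. Fubini's theorem gives condition 2.

Fix $h\in C_c^2(0,1)$ and put $\beta_n(y)=\langle b_n(y),h\rangle$, a bounded continuous function on $H$. For $y\in\mathcal L$, integrate by parts in $\theta$ and use the occupation formula:
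$$
\beta_n(y)=\frac12\int f_n'(a)\int_0^1h'(\theta)\ell^a_\theta(y)\,d\theta\,da\ \longrightarrow\ \beta(y):=\frac12\int f(da)\int_0^1h'(\theta)\ell^a_\theta(y)\,d\theta .
$$
The limit holds because the inner integral is continuous and compactly supported in $a$.

Moreover $|\beta_n|\le\|h\|_{1/3}\Phi_{b_n}$, so $\sup_n[\beta_n]<\infty$. In particular $(\beta_n)$ is bounded in $L^2(\mu)$, and so it converges to $\beta$ in $L^1(\mu)$. Put
$$
\varepsilon_m(s)=\sup_{n\ge1,\ k\ge m}P^n_s|\beta_k-\beta_m|(x).
$$
For fixed $s>0$, the functions $P^n_s|\beta_k-\beta_m|$ are equi-Lipschitz by Lemma 3. Their $L^1(\mu)$ norms are at most $C\|\beta_k-\beta_m\|_{L^1(\mu)}$, since $P^n_s$ preserves $\nu_n$. So (7) gives $\varepsilon_m(s)\to0$. Lemma 3 also gives $\varepsilon_m(s)\le C(s\wedge1)^{-1/4}$. Therefore $\int_0^t\varepsilon_m(s)\,ds\to0$.

Let $I_t(w)=\langle w_t,h\rangle-\frac12\int_0^t\langle w_s,h''\rangle\,ds$. The equation for $w^n$ says that $I_t(w^n)=\int_0^t\beta_n(u^n_s)\,ds$. By convergence in law,
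$$
\mathbb E\Big|I_t(w)-\int_0^t\beta_m(u_s)\,ds\Big|\le\liminf_n\mathbb E\int_0^t|\beta_n-\beta_m|(u^n_s)\,ds\le\int_0^t\varepsilon_m(s)\,ds .
$$
By (b), Fatou's lemma and Step 1,
$$\mathbb E|\beta-\beta_m|(u_s)\le\liminf_kP_s|\beta_k-\beta_m|(x)\le\varepsilon_m(s).$$
Letting $m\to\infty$ gives $I_t(w)=\int_0^t\beta(u_s)\,ds$ almost surely, with an absolutely convergent integral. By continuity this holds for all $t$ simultaneously.

Adding the linear equation satisfied by $S_tx+Z_t$ gives (2). This proves (c).

### Step 4. Quasi-regularity

We check the definition [MR, IV.3.1]. The dense subspace $\mathrm{Exp}\subset V$ consists of continuous functions, and countably many of them separate the points of $H$. It remains to find increasing compact sets whose complements have capacity tending to zero.

Let $\psi(x)=\sum_k\lambda_k^{1/8}x_k^2$. The series converges in $V$, since $\sum\lambda_k^{-3/4}<\infty$. The sets $\{\psi\le j\}$ are compact in $H$. The test function $\psi/j$ shows that $\mathrm{Cap}\{\psi>j\}\le Cj^{-2}\|\psi\|_V^2\to0$. This completes the proof of Theorem 1. ∎

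## 5. The approximation theorems

Let $H_n\subset H$ be the space of functions constant on the dyadic intervals of length $2^{-n}$, and let $\Pi_n$ be the orthogonal projection onto it. Let $\pi_n$ be the probability measure on $H_n$ proportional to $e^{-F}\,(\mu\circ\Pi_n^{-1})$. Write $\mathbb P_\nu=\int\mathbb P_x\,\nu(dx)$.

**Theorem 2.** *Fix $\tau>0$.*

**(a)** *Let $f_n$ be any uniformly bounded smooth functions with $f_n\to f$ a.e. Let $X^n$ be the stationary diffusion of $\mathcal E^{f_n}$, that is, the stationary solution with drift $-f_n'/2$. Then the law of $X^n$ converges to $\mathbb P_\nu$ in $C([0,\tau]\times[0,1])$.*

**(b)** *Let $X^n$ be the stationary diffusion on $H_n$ of the closure of $\frac12\int\|\nabla v\|^2d\pi_n$, $v\in C_b^1(H_n)$. Then the law of $X^n$ converges to $\mathbb P_\nu$ in $C([0,\tau];H)$.*

These are the convergence results of [BZ, §§4–5]. There, (b) is proved in the weaker topology of $C([0,\tau];H^{-1})$, and for $f$ smooth apart from finitely many jumps. For such $f$, [BZ] also describe the process in (b) as a system of interacting skew Brownian motions. We neither use nor reprove that finite-dimensional description.

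*Proof. Finite-dimensional laws.* In case (a), apply Lemma 4 with $V_n=V$ and the Gibbs densities $\rho_n$ of $f_n$. As before, $\rho_n\to\rho$ on $\mathcal L$.

In case (b), take $\rho_n\propto e^{-F\circ\Pi_n}$, and let $V_n$ be the closure in $V$ of $\{v\circ\Pi_n:v\in C_b^1(H_n)\}$. The map $v\mapsto v\circ\Pi_n$ identifies the form in (b) with the form in Lemma 4. For $v\in\mathrm{Exp}$ we have $v\circ\Pi_n\to v$ in $V$, so the $V_n$ approximate $V$. Also $\rho_n\to\rho$ on $\mathcal L$: there $\Pi_ny\to y$ uniformly, and $y$ spends zero time at the countably many discontinuities of $f$.

Let $\varphi_0,\dots,\varphi_k$ be bounded and continuous on $H$, and let $t_0<\dots<t_k$. Put $g_i^n=\varphi_i$ in case (a) and $g_i^n=\varphi_i\circ\Pi_n$ in case (b). Then
$$
\mathbb E\prod_i\varphi_i(X^n_{t_i})=\int g_0^n\,T^n_{t_1-t_0}\big(g_1^n\cdots T^n_{t_k-t_{k-1}}g_k^n\big)\,\rho_n\,d\mu .
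$$
By repeated use of Lemma 4, this converges to the corresponding expectation under $\mathbb P_\nu$.

*Tightness.* We use the Lyons–Zheng decomposition [FOT, Theorem 5.7.1], as [BZ] do. It writes $\langle X^n_t-X^n_s,h\rangle$ as half the sum of a forward and a backward continuous martingale increment, each with bracket at most $\|h\|^2|t-s|$. Taking $h=2^m1_I$, with $I$ a dyadic interval of length $2^{-m}$, gives for every $\theta$ and $p\ge2$
$$
\|\Pi_m(X^n_t-X^n_s)(\theta)\|_{L^p(\mathbb P)}\le C_p2^{m/2}|t-s|^{1/2}.
$$
The law of $X^n_t$ is at most $C\mu$ in case (a) and at most $C\mu\circ\Pi_n^{-1}$ in case (b). The increment bounds for the Brownian bridge therefore give, in both cases,
$$
\|(X^n_t-\Pi_mX^n_t)(\theta)\|_{L^p(\mathbb P)}\le C_p2^{-m/2}.
$$
Choosing $2^{-m}$ of order $|t-s|^{1/2}$, we obtain
$$\sup_{n,\theta}\|X^n_t(\theta)-X^n_s(\theta)\|_{L^p(\mathbb P)}\le C_p|t-s|^{1/4}.$$

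In case (a) we also have $\|X^n_t(\theta)-X^n_t(\theta')\|_{L^p(\mathbb P)}\le C_p|\theta-\theta'|^{1/2}$ and $X^n_t(0)=0$. Kolmogorov's two-parameter criterion gives tightness.

In case (b) we get $\mathbb E\|X^n_t-X^n_s\|^p\le C_p|t-s|^{p/4}$. The one-time laws converge, so they are tight in $H$. Kolmogorov's criterion gives tightness in $C([0,\tau];H)$. ∎

## Sources of the ideas

The series in Lemma 3 is the classical parametrix, or Miyadera–Voigt, expansion. For its use with Ornstein–Uhlenbeck semigroups and bounded drifts, see [DZ2, K]. Controlling a measure-valued drift through its averages under the free process is the Kato-class idea, used in finite dimensions in [BC]. Lemma 4 is Strang's lemma from finite element theory. Passing from almost every starting point to every starting point by Lipschitz versions follows [DR]. The moment computation in Step 2 is due to Kac and Khasminskii.
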